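\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\et}{{\bf e}_{\theta}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\bPhi}{\bm{\Phi}}

\begin{document}

\title{The memory of velocity fluctuations in a random gas of point vortices:
exact laws for their duration and for the spreading of vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies how long the velocity fluctuations of a random gas of $N$
point vortices last, and how far they carry vorticity and particles. The
vortices, with density $n$ and r.m.s. circulation $\gamma$, obey the Kirchhoff
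equations in a periodic domain. We use no closure and no decorrelation
hypothesis. Chavanis \& Sire (2000) estimated a duration
$1/(n\gamma\sqrt{\ln N})$ and a diffusion coefficient $\gamma\sqrt{\ln N}$. We
prove that the memory is much longer. As $N\to\infty$, for all but a vanishing
fraction of the time lags $t$, the velocities at a fixed point are jointly
Gaussian with correlation coefficient $1-2\ln(n\gamma t)/\ln N$, up to the time
$T_L=\sqrt N/(n\gamma)$. The half-life of a fluctuation is thus
$N^{1/4+o(1)}/(n\gamma)$, and the spectrum is of $1/f$ type with an explicit
amplitude. We also prove that vorticity spreads with a Gaussian profile of
variance $(n\gamma^2/2\pi)\,t^2\ln(T_L/t)$ in the whole range
$1/(n\gamma\sqrt{\ln N})\ll t\ll T_L$. This law connects the diffusion
coefficient of Chavanis \& Sire to that of Taylor \& McNamara (1971). Finally,
we show that a test vortex moves ballistically, and we bound its logarithmic
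loss of memory from both sides.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Transport in a turbulent flow depends on the duration of the velocity
fluctuations as much as on their size. A random gas of point vortices is one of
the few flows for which the size can be calculated exactly. The duration is
harder to obtain, because it involves the chaotic motion of all the vortices.
We show here that it can nevertheless be determined rigorously when the
vortices are numerous.

We consider $N$ point vortices in a periodic square of side $L$, with density
$n=N/L^2$. They move according to the Kirchhoff equations
\begin{equation}
\frac{d\br_i}{dt}=\sum_{j\neq i}\gamma_j\bK(\br_i-\br_j),
\label{kirchhoff}
\end{equation}
where $\bK$ is the periodic Biot--Savart kernel with zero mean. The initial
positions are independent and uniform. The circulations are independent of
each other and of the positions. They follow a fixed bounded symmetric law with
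mean square $\gamma^2$, for instance $\gamma_i=\pm\gamma$ with equal
probabilities. We choose a periodic domain because this ensemble is then
exactly stationary. All limits refer to $N\to\infty$ at fixed $n$.

The velocity at the origin is $\bV=\sum_j\gamma_j\bK(-\br_j)$. Its distribution
at one time was studied by Jim\'enez (1996) \cite{jimenez}, Min {\it et al.}
(1996) \cite{min}, Weiss {\it et al.} (1998) \cite{weiss} and Chavanis \& Sire
(2000) \cite{cs}. With
\begin{equation}
\sigma^2=\frac{n\gamma^2}{4\pi}\ln N,
\label{sigma}
\end{equation}
the ratio $\bV/\sigma$ converges in law to the Gaussian vector $\bZ$ of density
$\pi^{-1}e^{-|{\bf z}|^2}$. Following Chandrasekhar \& von Neumann (1942)
\cite{cn}, Chavanis \& Sire estimated the duration of a fluctuation from the
ratio of the velocity to its instantaneous rate of change. They obtained a
typical duration and a diffusion coefficient
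\begin{equation}
T_{typ}=\frac{1}{n\gamma\sqrt{\ln N}},\qquad D\sim\gamma\sqrt{\ln N}.
\label{CS}
\end{equation}
They later calculated the spatial correlations, but left the temporal ones
undetermined \cite{cs2}. A very different coefficient, $D\sim\gamma\sqrt N$,
had been found for guiding center plasmas by Taylor \& McNamara (1971)
\cite{tm} and Dawson {\it et al.} (1971) \cite{dawson}, who recognized the
dominant role of the largest scales. Their theory and its developments by Dubin
\& Jin (2001) \cite{dubin} and Fouvry \& Chavanis (2025) \cite{fouvry} rest on
statistical closures.

Rigorous work has concentrated on the turnover time of the whole domain,
\begin{equation}
T_L=\frac{\sqrt N}{n\gamma}.
\end{equation}
On this scale, Flandoli (2018) \cite{flandoli} and Grotto {\it et al.} (2023)
\cite{glr} obtained stationary weak solutions of the Euler equation as limits
of point vortices, without determining their time correlations. These
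correlations were studied numerically by Grotto \& Morlacchi (2023) \cite{gm}.
Duerinckx \& Jabin (2024) \cite{dj} proved that a test particle has a
non-diffusive dynamics on the same scale. Their analysis requires a smooth
interaction, for which the logarithm in (\ref{sigma}) is absent. We treat the
singular interaction and the times between $T_{typ}$ and $T_L$, and we prove
three results.

The first concerns the {\it speed of fluctuations}. Let the time $T$ depend on
$N$ in such a way that
\begin{equation}
n\gamma T=N^{a/2+o(1)},\qquad 0\le a\le1 .
\label{defa}
\end{equation}
Let $\bU$ be the part of $\bV(0)$ created by the vortices farther than
$n^{-1/2}N^{a/2}$, with the smooth cut-off of section \ref{sec_distant}
($\bU={\bf 0}$ if $a=1$). For every bounded continuous function $F$,
\begin{equation}
\frac1T\int_0^TF\Bigl(\frac{\bV(t)}{\sigma}\Bigr)dt
-\frac1\pi\int F\Bigl(\frac{\bU}{\sigma}+\sqrt a\,{\bf z}\Bigr)
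e^{-|{\bf z}|^2}d^2{\bf z}\ \longrightarrow\ 0
\label{R1}
\end{equation}
in mean square. In a single realization, a fraction $a$ of the variance is
therefore fully sampled during the time $T$, while the rest stays frozen.
Moreover, for $t\in[0,T]$ outside a deterministic set of measure $o(T)$, the
pair $(\bV(0),\bV(t))/\sigma$ converges in law to an isotropic Gaussian pair
with correlation coefficient
\begin{equation}
1-a=1-\frac{2\ln(n\gamma t)}{\ln N}+o(1).
\label{R2}
\end{equation}
In this sense, a fluctuation regresses to a fraction $\lambda$ of its initial
value in a time $N^{(1-\lambda)/2+o(1)}/(n\gamma)$. The corresponding frequency
spectrum is of $1/f$ type [equation (\ref{spectrum})].

The second result concerns the {\it diffusion of vorticity}. The van Hove
function
\begin{equation}
G(\bx,t)=\frac{1}{N\gamma^2}\sum_{i,j}
\bigl\langle\gamma_i\gamma_j\,\delta(\bx-\br_j(t)+\br_i(0))\bigr\rangle
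\label{vanhove}
\end{equation}
has unit mass and describes the mean redistribution of a circulation initially
placed at the origin. For independently diffusing vortices, it would be the
heat kernel with variance $4Dt$. We show that, whenever $t/T_{typ}\to\infty$
and $t/T_L\to0$,
\begin{equation}
\int G(\bx,t)f\Bigl(\frac{\bx}{\rho}\Bigr)d^2\bx\longrightarrow
\langle f(\bZ)\rangle,\qquad
\rho^2=\frac{n\gamma^2}{2\pi}\,t^2\ln\frac{T_L}{t},
\label{R3}
\end{equation}
for every smooth $f$ with compact support. No times are excluded here. The
running diffusion coefficient of this Gaussian profile is
\begin{equation}
D(t)=\frac{\rho^2}{4t}=\frac{n\gamma^2}{8\pi}\,t\ln\frac{T_L}{t}.
\label{Drun}
\end{equation}
It takes the order of magnitude $\gamma\sqrt{\ln N}$ at the lower end of the
range and $\gamma\sqrt N$ at the upper end, with no plateau in between.

The third result concerns a {\it test vortex} of any fixed circulation, or a
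passive particle, added to the gas at a uniformly random position. Let
$\Delta\br$ be its displacement, unfolded in the plane, during the time
(\ref{defa}). The laws of $\Delta\br/(\sigma T)$ are tight, and every limit
${\bf d}$ along a subsequence satisfies
\begin{equation}
\langle\Psi(\sqrt{1-a}\,\bZ)\rangle\le\langle\Psi({\bf d})\rangle
\le\langle\Psi(\bZ)\rangle\quad\text{for every convex }\Psi,
\label{R4}
\end{equation}
\begin{equation}
1-a\le\langle|{\bf d}|^2\rangle\le1-\frac{9\pi}{256}\,a .
\label{R5}
\end{equation}
For every $a<1$ the motion is therefore ballistic. The mean distance travelled
exceeds the diffusive prediction based on (\ref{CS}) by a factor of order
$(T/T_{typ})^{1/2}$. These bounds identify the law of ${\bf d}$ when $a=0$. For
$a>0$, we have not been able to close the gap between them.

The mechanism is the random sweeping of small eddies by large ones, proposed
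for turbulence by Kraichnan (1964) \cite{kraichnan} and Tennekes (1975)
\cite{tennekes}. Taken as a hypothesis, it converts a $k^{-1}$ energy spectrum
into a $1/f$ spectrum (see Wilczek \& Narita 2012 \cite{wn}). Likewise, the
width in (\ref{R3}) is the one suggested by the closure of Taylor \& McNamara.
Here these laws are deduced from (\ref{kirchhoff}). We use the symmetrization
of Delort (1991) \cite{delort} and Schochet (1996) \cite{schochet}, whose mean
square was estimated for random vortices by Flandoli \cite{flandoli}. The main
new step is in section \ref{sec_average}. We write the contribution of a whole
range of scales as a time derivative plus a small remainder, which proves that
it averages out without any assumption of ergodicity.

\section{The statistics of the velocity and of its rate of change}
\label{sec_statistics}

\subsection{The stationary ensemble}

From now on we choose units such that $n=\gamma=1$. Then $L=T_L=\sqrt N$,
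condition (\ref{defa}) reads $T=L^{a+o(1)}$, and $\sigma^2=J/2\pi$ with
$J=\ln L$. We denote by $|\bx|$ the periodic distance to the origin. For
$|\bx|<L/2$, $\theta$ is the polar angle and $\et$ the unit azimuthal vector.
The kernel $\bK$ is odd and smooth away from the origin, with
\begin{equation}
\bK(\bx)=\frac{\et}{2\pi|\bx|}+O\Bigl(\frac{|\bx|}{L^2}\Bigr),\qquad
|\nabla^j\bK(\bx)|\le\frac{C}{|\bx|^{1+j}}\quad(j=0,1,2).
\label{kernel}
\end{equation}
The letter $C$ stands for constants independent of $N$.

We rely on the following theorem of D\"urr \& Pulvirenti (1982) \cite{dp} (see
also \cite{grotto}). For any circulations, equations (\ref{kirchhoff}) on the
torus have a global smooth solution for almost every initial configuration, and
the resulting flow preserves the uniform measure. Every function $X$ of the
configuration thus defines a stationary process $X(t)$. A quantity written
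without a time argument is evaluated at $t=0$. We set
\[
\|X\|_p=\langle|X|^p\rangle^{1/p},\qquad [X]_T=\frac1T\int_0^TX(t)\,dt .
\]
Stationarity and the triangle inequality give, for $p\ge1$,
\begin{equation}
\|[X]_T\|_p\le\|X\|_p,\qquad
\|X(t)-X(0)\|_p\le t\|\dot X\|_p,\qquad
\|[\dot X]_T\|_p\le\frac2T\|X\|_p .
\label{stat}
\end{equation}
The right-hand sides are averages at one time, over independent vortices.

For a function $\varphi(\bx)$ and a symmetric function $H(\bx,\by)$, define
\[
\omega(\varphi)=\sum_i\gamma_i\varphi(\br_i),\qquad
Q(H)=\sum_{i\ne j}\gamma_i\gamma_jH(\br_i,\br_j).
\]
Then
\begin{equation}
\|\omega(\varphi)\|_2=\|\varphi\|_{L^2},\quad
\|Q(H)\|_2\le\sqrt2\,\|H\|_{L^2},\quad
\|\omega(\varphi)\|_p\le C_p\bigl(\|\varphi\|_{L^2}+\sup|\varphi|\bigr),
\label{moments}
\end{equation}
where $L^2$ refers to the Lebesgue measure. The first two relations follow by
expanding the square, since only terms with paired circulations survive. The
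third, valid for $2\le p<\infty$, follows from Rosenthal's inequality for sums
of independent centered variables.

\subsection{The velocity produced by the distant vortices}
\label{sec_distant}

Fix a smooth nondecreasing function $\eta$, equal to $0$ on $[0,1]$ and to $1$
on $[2,\infty)$. For $1\le\ell\le L/8$, the velocity due to the vortices beyond
the distance $\ell$ is
\begin{equation}
\bU_\ell=\omega(\bPhi_\ell),\qquad
\bPhi_\ell(\bx)=\eta(|\bx|/\ell)\,\bK(-\bx).
\end{equation}
The nearest vortices contribute little. Write
$\bV-\bU_1=\sum_i\gamma_i{\bf v}_i$ and let $1\le p<2$. Averaging first over
the circulations, we find
\begin{equation}
\|\bV-\bU_1\|_p^p\le\Bigl\langle\Bigl(\sum_i|{\bf v}_i|^2\Bigr)^{p/2}
\Bigr\rangle\le\Bigl\langle\sum_i|{\bf v}_i|^p\Bigr\rangle
\le C\int_{|\bx|\le2}\frac{d^2\bx}{|\bx|^p}\le C_p .
\label{near}
\end{equation}
This is negligible compared with $\sigma$.

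We measure distances on a logarithmic scale and put
\begin{equation}
\bW_s=\bU_{L^s}/\sigma\quad(0\le s<1),\qquad\bW_1={\bf 0}.
\end{equation}
The vector $\bU$ of equation (\ref{R1}) is $\sigma\bW_a$. By (\ref{kernel}),
\begin{equation}
\langle\bU_\ell\otimes\bU_{\ell'}\rangle=
\frac{\rm Id}{4\pi}\ln\frac{L}{\max(\ell,\ell')}+O(1).
\label{cov}
\end{equation}
Each $\bW_s$ is a sum of independent centered terms bounded by $C/\sigma$. By
Lindeberg's theorem, any finite family of them converges in law to a Gaussian
family. In the limit, the increments $\bW_s-\bW_{s'}$ over disjoint intervals
are independent and distributed like $\sqrt{|s-s'|}\,\bZ$. This Brownian motion
in the logarithm of the scale is familiar from the Gaussian free field
\cite{sheffield}. By (\ref{moments}), all moments of $\bW_s$ are bounded, so
the averages of continuous functions of polynomial growth also converge.
Omitting one vortex does not change these limits.

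\subsection{The sweeping formula}
\label{sec_sweeping}

Since $\bK$ is odd, equations (\ref{kirchhoff}) imply
\begin{equation}
\frac{d}{dt}\omega(\varphi)=Q(H_\varphi),\qquad
H_\varphi(\bx,\by)=\tfrac12\bigl(\nabla\varphi(\bx)-\nabla\varphi(\by)\bigr)
\cdot\bK(\bx-\by).
\label{sym}
\end{equation}
Put $w_r(\bx)=1/(r+|\bx|)$. We say that $\varphi$ has {\it scale} $r$ if
$|\nabla\varphi|\le Cw_r$ and $|\nabla^2\varphi|\le Cw_r^2$, where
$\nabla^2\varphi$ is the Hessian. We show in Appendix \ref{app_kernel} that, in
this case,
\begin{equation}
|H_\varphi(\bx,\by)|\le Cw_r(\bx)w_r(\by).
\label{Hbound}
\end{equation}
The singular contribution of close pairs has cancelled.

The function $\ell\,\bPhi_\ell$ has scale $\ell$, and
$\int_{|\bx|\le R}w_r^2\,d^2\bx\le2\pi\ln(1+R/r)$. Equations (\ref{moments})
and (\ref{Hbound}) therefore give
\begin{equation}
\|\dot\bU_\ell\|_2\le\frac C\ell\ln\frac L\ell .
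\label{slow}
\end{equation}
It follows that, for $T=L^{a+o(1)}$,
\begin{equation}
\sup_{0\le t\le T}\|\bW_a(t)-\bW_a(0)\|_2\longrightarrow0 .
\label{frozen}
\end{equation}
This is trivial for $a=1$. Otherwise take $a<b<1$. By (\ref{stat}) and
(\ref{slow}), $\bW_b$ changes by at most $L^{a-b+o(1)}$ in norm, while
$\|\bW_a-\bW_b\|_2^2\to b-a$. Letting $b$ decrease to $a$ proves
(\ref{frozen}).

Suppose next that $\varphi$ has scale $r$ and vanishes for $|\bx|\ge R/2$,
where $1\le r\le R\le L/8$. We separate the advection by the distant vortices:
\begin{equation}
\frac{d}{dt}\omega(\varphi)=\bU_R\cdot\omega(\nabla\varphi)+Q(S_\varphi),
\label{sweep}
\end{equation}
\[
S_\varphi(\bx,\by)=H_\varphi(\bx,\by)
-\tfrac12\nabla\varphi(\bx)\cdot\bPhi_R(\by)
-\tfrac12\nabla\varphi(\by)\cdot\bPhi_R(\bx).
\]
The product in (\ref{sweep}) contains no term with $i=j$, because
$\nabla\varphi$ and $\bPhi_R$ have disjoint supports. The kernel $S_\varphi$
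vanishes unless $\bx$ or $\by$ lies in the support of $\varphi$. We show in
Appendix \ref{app_kernel} that
\begin{equation}
|S_\varphi(\bx,\by)|\le Cw_r(\bx)w_r(\by),\qquad
\|S_\varphi\|_{L^2}\le C\ln(2R/r).
\label{Sbound}
\end{equation}
The second bound is independent of the size of the domain, whereas $\bU_R$
grows with it. This is why sweeping dominates.

\subsection{The decomposition into shells}
\label{sec_shells}

Fix $0<b<1$, and $\delta>0$ such that $b/\delta$ is an integer. Put
$s_m=m\delta$ and $\ell_m=L^{s_m}$. For $m=1,\dots,b/\delta$, the $m$-th shell
is defined by the cut-off
\[
\chi_m(\bx)=\eta(|\bx|/\ell_{m-1})-\eta(4|\bx|/\ell_m).
\]
For large $N$, it vanishes outside $\ell_{m-1}<|\bx|<\ell_m/2$ and equals $1$
for $2\ell_{m-1}\le|\bx|\le\ell_m/4$. We always let $N\to\infty$ first, at
fixed $\delta$. The constants which multiply powers of $\delta$ do not depend
on $\delta$. Unless stated otherwise, a random term written $o(1)$ tends to
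zero in the norm $\|\cdot\|_1$.

For a smooth periodic function $h(\theta)$, set
\begin{equation}
\Delta_m(h)=\frac1\sigma\,\omega\Bigl(\frac{\chi_m\,h(\theta)}{|\bx|}\Bigr),
\qquad\text{so that}\qquad
\|\Delta_m(h)\|_2^2\to2\pi\delta\int_0^{2\pi}|h|^2d\theta .
\label{Delta}
\end{equation}
Like the $\bW_s$, and jointly with them, these variables are asymptotically
Gaussian and have bounded moments. Equations (\ref{kernel}) and
(\ref{moments}) give
\begin{equation}
\bW_{s_{m-1}}-\bW_{s_m}=\Delta_m(-\et/2\pi)+o(1).
\label{increment}
\end{equation}

We apply (\ref{sweep}) to $\varphi=\chi_mh$, with $r=\ell_{m-1}$ and
$R=\ell_m$. In $\nabla\varphi=\chi_mh'\et/|\bx|+h\nabla\chi_m$, the last term
has a bounded $L^2$ norm, so its contribution to (\ref{sweep}) is $O(\sigma)$.
By (\ref{Sbound}), the part of $S_\varphi$ where $|\bx|\le\ell_{m-1}$ or
$|\by|\le\ell_{m-1}$ has norm $O(\sqrt J)$. Both contributions are negligible
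compared with $\sigma^2$. Hence
\begin{equation}
\frac1{\sigma^2}\frac{d}{dt}\omega(\chi_mh)
=\bW_{s_m}\cdot\Delta_m(h'\et)+E_m(h)+o(1),
\label{shell}
\end{equation}
where
\begin{equation}
E_m(h)=\frac1{\sigma^2}Q\bigl(S_\varphi\,{\bf 1}_{|\bx|,|\by|>\ell_{m-1}}\bigr),
\qquad\|E_m(h)\|_2\le C_h\,\delta+o(1).
\label{Em}
\end{equation}

The triangle inequality would not make the sum of the $E_m$ small, so we need
their orthogonality. Let ${\cal F}_m$ be the information consisting of all the
positions and of the circulations of the vortices with $|\br_i|>\ell_m$. It
determines $\bW_{s_m}$, and ${\cal F}_m\subset{\cal F}_{m-1}$. The variables
$\Delta_m(h)$ and $E_m(h)$ are determined by ${\cal F}_{m-1}$. Their
conditional mean given ${\cal F}_m$ is zero, because each of their terms is
linear in the circulation of a vortex of the $m$-th shell. Consequently,
{\it the contributions of different shells are orthogonal, even when each is
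multiplied by a bounded function of its own $\bW_{s_m}$}. In particular, for
uniformly bounded functions $c_m$,
\begin{equation}
\limsup_{N\to\infty}\Bigl\|\sum_mc_m(\bW_{s_m})E_m(h)\Bigr\|_2\le C\sqrt\delta .
\label{orth}
\end{equation}

\section{The speed of fluctuations}
\label{sec_speed}

\subsection{The time averages at a fixed point}
\label{sec_average}

We first establish (\ref{R1}) for $F(\bu)=e^{i\bxi\cdot\bu}$, with $\bxi$
fixed. Define
\begin{equation}
M_s=\exp\bigl(i\bxi\cdot\bW_s-s|\bxi|^2/4\bigr).
\end{equation}
By (\ref{near}), $F(\bV/\sigma)=M_0+o(1)$, and the Gaussian integral in
(\ref{R1}) equals $M_a$. These variables are bounded, so convergence in
$\|\cdot\|_1$ implies convergence in mean square. We must show that
\begin{equation}
[M_0]_T-M_a=o(1).
\label{goal}
\end{equation}
By (\ref{frozen}), $[M_a]_T-M_a=o(1)$, which settles the case $a=0$. Since
$\limsup\|M_b-M_a\|_2\le C\sqrt{a-b}$, it remains to prove that
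\begin{equation}
[M_0-M_b]_T=o(1)\qquad\text{for every }0<b<a .
\label{goal2}
\end{equation}
As in the classical proof of the mean ergodic theorem, we approximate $M_0-M_b$
by a time derivative.

We begin by expanding over the shells. With
${\bf w}_m=\bW_{s_{m-1}}-\bW_{s_m}$, we have the identity
\[
M_0-M_b=\sum_mM_{s_m}\,i\bxi\cdot{\bf w}_m
+\sum_mM_{s_m}\Bigl(e^{i\bxi\cdot{\bf w}_m+\delta|\bxi|^2/4}-1
-i\bxi\cdot{\bf w}_m\Bigr).
\]
In the Gaussian limit, the $m$-th bracket has zero mean and norm $O(\delta)$,
and it is independent of the $\bW_{s_j}$ with $j\ge m$. The terms of the second
sum are then orthogonal, and the norm of this sum is $O(\sqrt\delta)$. Using
(\ref{increment}), and writing $h_0(\theta)=-i\bxi\cdot\et/2\pi$, we obtain
\begin{equation}
\limsup_{N\to\infty}\Bigl\|M_0-M_b-\sum_mM_{s_m}\Delta_m(h_0)\Bigr\|_1
\le C\sqrt\delta .
\label{ito}
\end{equation}

In view of (\ref{shell}), we would like to solve $(\bu\cdot\et)\,h'=h_0$, where
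$\bu$ is the sweeping velocity. In general there is no smooth periodic
solution, but there are approximate ones. We show in Appendix \ref{app_approx}
that, for every $\epsilon>0$, there is a finite sum
$\Gamma(\bu,\theta)=\sum_qc_q(\bu)e^{iq\theta}$, with smooth compactly
supported coefficients, such that
\begin{equation}
\kappa(\bu,\theta)\equiv(\bu\cdot\et)\,\partial_\theta\Gamma-h_0
\qquad\text{satisfies}\qquad
\int|\kappa|^2e^{-|\bu|^2}d\theta\,d^2\bu\le\epsilon^2 .
\label{approx}
\end{equation}
The function $\Gamma$ depends neither on $N$ nor on $\delta$. We now introduce
\begin{equation}
g=\frac1{\sigma^2}\sum_m\sum_qM_{s_m}\,c_q(\bW_{s_m})\,
\omega(\chi_me^{iq\theta}).
\label{corrector}
\end{equation}
Since $\|\omega(\chi_me^{iq\theta})\|_2\le C\ell_m\le CL^b$ and $b<a$, we have
$\|g\|_2=o(T)$. By (\ref{stat}), $[\dot g]_T=o(1)$.

Let us calculate $\dot g$. The coefficient $M_{s_m}c_q(\bW_{s_m})$ is a
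Lipschitz function of $\bW_{s_m}$. By (\ref{slow}), the term in which it is
differentiated has a mean modulus at most
\[
\frac C{\sigma^2}\,\|\dot\bW_{s_m}\|_2\,\|\omega(\chi_me^{iq\theta})\|_2
\le\frac C{\sigma^2}\,\frac{J}{\sigma\ell_m}\,\ell_m\longrightarrow0 .
\]
The other terms are given by (\ref{shell}). Therefore
\begin{align}
\dot g={}&\sum_mM_{s_m}\Delta_m(h_0)
+\sum_mM_{s_m}\Delta_m\bigl(\kappa(\bW_{s_m},\cdot)\bigr)\nonumber\\
&+\sum_q\sum_mM_{s_m}c_q(\bW_{s_m})E_m(e^{iq\theta})+o(1).
\label{gdot}
\end{align}
By (\ref{orth}), the norm of the double sum is asymptotically at most
$C_\Gamma\sqrt\delta$.

The terms of the second sum are also orthogonal. Averaging first over the
circulations in the $m$-th shell, we get
\[
\bigl\|\Delta_m\bigl(\kappa(\bW_{s_m},\cdot)\bigr)\bigr\|_2^2
=\frac1{\sigma^2}\sum_i\Bigl\langle\frac{\chi_m(\br_i)^2}{|\br_i|^2}\,
|\kappa(\bW_{s_m},\theta_i)|^2\Bigr\rangle .
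\]
When vortex $i$ is in this shell, $\bW_{s_m}$ depends only on the other
vortices, so we can integrate freely over $\br_i$. Since $\kappa$ is bounded
and continuous, the limit is
\[
2\pi\delta\int_0^{2\pi}\bigl\langle|\kappa(\sqrt{1-s_m}\,\bZ,\theta)|^2
\bigr\rangle\,d\theta\le\frac{2\delta\,\epsilon^2}{1-b}.
\]
Here we have bounded the density of $\sqrt{1-s_m}\,\bZ$ by
$e^{-|\bu|^2}/[\pi(1-b)]$.

Combining these estimates with (\ref{ito}), we arrive at
\begin{equation}
\limsup_{N\to\infty}\|M_0-M_b-\dot g\|_1
\le\Bigl(\frac{2b}{1-b}\Bigr)^{1/2}\epsilon+C_\Gamma\sqrt\delta .
\end{equation}
By (\ref{stat}), the same bound holds for $\limsup\|[M_0-M_b]_T\|_1$. Letting
$\delta\to0$, and then $\epsilon\to0$, proves (\ref{goal2}) and hence
(\ref{goal}).

Fourier inversion and dominated convergence extend (\ref{R1}) to smooth
functions $F$ with compact support. Bounded continuous functions follow by
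approximation, using (\ref{stat}) and the tightness of $\bV/\sigma$ and
$\bW_a$. The same argument applies with $\bW_0$ in place of $\bV/\sigma$. As
$\bW_0$ and $\bW_a$ have bounded fourth moments, truncation then allows the
choice $F(\bu)=\bu$, which gives
\begin{equation}
\|[\bW_0]_T-\bW_a\|_2\to0,\qquad\|[\bW_0]_T\|_2^2\to1-a .
\label{meanV}
\end{equation}

\subsection{The frequency spectrum}
\label{sec_spectrum}

A stationary process $X$ with finite mean square has a spectral measure
$\mu_X$, defined by
$\langle\overline{X(0)}X(t)\rangle=\int e^{i\nu t}d\mu_X(\nu)$. For a vector,
we add the measures of the components. With ${\rm sinc}\,x=\sin x/x$, we have
\[
\|[X]_T\|_2^2=\int{\rm sinc}^2(\nu T/2)\,d\mu_X(\nu).
\]
For fixed $\epsilon>0$, and uniformly in $\nu$,
\[
{\rm sinc}^2(\nu L^{b+\epsilon}/2)-o(1)\le{\bf 1}_{|\nu|\le L^{-b}}
\le{\rm sinc}^2(\nu L^{b-\epsilon}/2)+o(1).
\]
Suppose that $\|X\|_2$ is bounded and that $\|[X]_{L^b}\|_2^2$ converges to a
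continuous function $P(b)$ on $[0,a]$. Integrating these inequalities and
letting $\epsilon\to0$, we find
\begin{equation}
\mu_X\{|\nu|\le L^{-b}\}\longrightarrow P(b)\qquad(0<b<a).
\label{tauber}
\end{equation}

The variance of $\bV$ is infinite because of the nearest vortices, so we
consider the spectrum of $\bU_1$, which differs from $\bV$ by the negligible
term (\ref{near}). By (\ref{meanV}), $P(b)=1-b$ for $X=\bW_0$. Let us restore
the dimensions and take $\nu_j=n\gamma N^{-b_j/2}$ with $0<b_2<b_1<1$. The
ratio of the two sides of
\begin{equation}
\mu_{\bU_1}\{\nu_1<|\nu|\le\nu_2\}\simeq
\frac{n\gamma^2}{2\pi}\int_{\nu_1}^{\nu_2}\frac{d\nu}{\nu}
\label{spectrum}
\end{equation}
then tends to one. This is the $1/f$ law. It concerns wide bands of
frequencies, and says nothing about the fine structure of the spectrum.

\subsection{The joint distribution at two times}

We now prove (\ref{R2}). Put $X=e^{i\bxi'\cdot\bW_0}$ and $Y=M_0-M_a$. Up to a
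uniformly small error, the joint characteristic function of $\bV(0)/\sigma$ and
$\bV(t)/\sigma$ is
\[
\langle X(0)M_a(t)\rangle+c(t),\qquad c(t)=\langle X(0)Y(t)\rangle .
\]
By (\ref{frozen}) and section \ref{sec_distant}, the first term converges,
uniformly on $[0,T]$, to
\begin{equation}
\exp\Bigl[-\tfrac14\bigl(|\bxi|^2+|\bxi'|^2+2(1-a)\,\bxi\cdot\bxi'\bigr)\Bigr].
\label{twotime}
\end{equation}
This is the characteristic function of the announced Gaussian pair. If $a=0$,
then $Y=0$ and the proof is complete, so we suppose that $a>0$.

For $0\le b\le a$, equations (\ref{goal}) and (\ref{frozen}) give
$[Y]_{L^b}=M_b-M_a+o(1)$. Hence (\ref{tauber}) applies to $Y$, with
\[
P(b)=e^{-b|\bxi|^2/2}-e^{-a|\bxi|^2/2}.
\]
Note that $P(a)=0$, and that $P(0)$ is the limit of the total mass of $\mu_Y$.
Choose $0<b_1<\dots<b_k<a$, and cut the range of $|\nu|$ into $k+1$ bands at
the points $L^{-b_j}$. The limiting masses of the bands are the increments of
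$P$, which are as small as we please if the subdivision is fine. For large $N$,
an interval $I$ of length $1/T$ meets at most two bands. Therefore
\begin{equation}
\sup_{|I|=1/T}\mu_Y(I)\longrightarrow0 .
\end{equation}

We conclude as in Wiener's lemma. By the spectral theorem,
$c(t)=\int e^{i\nu t}d\mu(\nu)$, where the complex measure $\mu$ satisfies
$|\mu|(I)^2\le\mu_{\overline X}(I)\,\mu_Y(I)$. The indicator of $[0,T]$ is
bounded by $C\,{\rm sinc}^2(t/2T)$, whose Fourier transform is at most $CT$ and
vanishes for $|\nu|>1/T$. Partitioning the frequency axis into intervals $I$ of
length $1/T$, we obtain
\begin{equation}
\frac1T\int_0^T|c(t)|^2dt\le C\sum_I|\mu|(I)^2
\le C\|X\|_2^2\,\sup_I\mu_Y(I)\longrightarrow0 .
\end{equation}
A diagonal argument over a countable dense set of $(\bxi,\bxi')$ yields a
single exceptional set of times, of measure $o(T)$, to which we add
$[0,T/J]$. Outside this set, the characteristic function converges to
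(\ref{twotime}) on the dense set. Since the laws are tight, this proves
(\ref{R2}).

\section{The diffusion coefficient}
\label{sec_diffusion}

\subsection{The spreading of vorticity}
\label{sec_vanhove}

We turn to (\ref{R3}). In our units, the hypotheses are $t\sqrt J\to\infty$ and
$t/L\to0$. Put
\[
\Lambda=\ln(L/t),\qquad\rho=t\sqrt{\Lambda/2\pi},\qquad R=\Lambda\rho,\qquad
\bze(s)=\frac t\rho\,\bU_R(s),
\]
where $s\in[0,t]$ now denotes the time. We have $\Lambda\to\infty$ and
$\ln(L/R)=\Lambda+O(\ln\Lambda)$. Also $\rho\to\infty$, as one sees by
separating the cases $t\le\sqrt L$ and $t>\sqrt L$. By (\ref{cov}) and
Lindeberg's theorem, $\bze(0)$ converges in law to $\bZ$. By (\ref{slow}),
\begin{equation}
\|\bze(s)-\bze(0)\|_2\le C\,\frac{t^2\Lambda}{\rho R}\le\frac C\Lambda .
\label{zeta}
\end{equation}

Take smooth real functions $f_1,f_2$ with compact support, and define
\[
\varphi_\by(\bx)=\frac1\rho f_1\Bigl(\frac\bx\rho+\by\Bigr),\qquad
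\psi(\bx)=\frac1\rho f_2\Bigl(\frac\bx\rho\Bigr),\qquad
f_{12}(\by)=\int f_1(\bx+\by)f_2(\bx)\,d^2\bx .
\]
Let $X(\by,s)$ be the value of $\omega(\varphi_\by)$ at time $s$, and let $Y$
be the value of $\omega(\psi)$ at time $0$. The ensemble and the dynamics are
invariant under translations. Averaging over these translations gives
\begin{equation}
\langle X({\bf 0},t)\,Y\rangle=\int G(\bx,t)f_{12}(\bx/\rho)\,d^2\bx .
\label{Gconv}
\end{equation}

Fix $A>0$. For $|\by|\le A$ and large $N$, the function $\rho\varphi_\by$ has
scale $\rho$ and vanishes for $|\bx|\ge R/2$. Formula (\ref{sweep}) becomes the
transport equation
\begin{equation}
t\,\partial_sX=\bze(s)\cdot\nabla_\by X+{\cal R},\qquad
{\cal R}(\by,s)=t\,Q(S_{\varphi_\by}).
\label{transport}
\end{equation}
By (\ref{moments}) and (\ref{Sbound}), $\|X\|_2\le C$ and
$\|{\cal R}\|_2\le C\ln\Lambda/\sqrt\Lambda$. The derivatives with respect to
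$\by$ obey the same bounds, since they are obtained by replacing $f_1$ with its
derivatives. The Sobolev embedding $H^2\subset L^\infty$ on the disk
$|\by|\le A$ then gives, for each $s$,
\begin{equation}
\Bigl\|\sup_{|\by|\le A}\bigl(|X|+|\nabla_\by X|\bigr)\Bigr\|_2\le C_A,\qquad
\Bigl\|\sup_{|\by|\le A}|{\cal R}|\Bigr\|_2\le
C_A\frac{\ln\Lambda}{\sqrt\Lambda}.
\label{sobolev}
\end{equation}
These bounds allow us to give $\by$ a random value.

On the event ${\cal A}=\{|\bze(0)|\le A\}$, we integrate (\ref{transport})
along the line $\by(s)=(1-s/t)\bze(0)$:
\[
X({\bf 0},t)-X(\bze(0),0)=\frac1t\int_0^t
\Bigl\{(\bze(s)-\bze(0))\cdot\nabla_\by X+{\cal R}\Bigr\}(\by(s),s)\,ds .
\]
By (\ref{zeta}) and (\ref{sobolev}), this difference, multiplied by
${\bf 1}_{\cal A}$, tends to zero in $\|\cdot\|_1$. It is bounded in
$\|\cdot\|_2$, so it also tends to zero in $\|\cdot\|_{4/3}$. Now
$\|Y\|_4\le C$, and the complement of ${\cal A}$ has probability at most
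$C/A^2$. H\"older's inequality yields
\[
\langle X({\bf 0},t)\,Y\rangle=
\langle{\bf 1}_{\cal A}\,X(\bze(0),0)\,Y\rangle+O(A^{-1/2})+o(1).
\]

The last average involves only the initial configuration. We first average
over the circulations of the vortices in $|\bx|<R$, which do not enter
$\bze(0)$. This gives
\[
\sum_i\bigl\langle{\bf 1}_{\cal A}\,\varphi_{\bze(0)}(\br_i)\psi(\br_i)
\bigr\rangle=\bigl\langle{\bf 1}_{|\bze'|\le A}\,f_{12}(\bze')\bigr\rangle ,
\]
where $\bze'$ is $\bze(0)$ with one vortex omitted. Letting $N\to\infty$, and
then $A\to\infty$, we find that (\ref{Gconv}) converges to
$\langle f_{12}(\bZ)\rangle$.

It remains to remove the convolution. The Fourier coefficients
$\int Ge^{i{\bf k}\cdot\bx}d^2\bx$ are the time correlations of
$N^{-1/2}\omega(e^{i{\bf k}\cdot\bx})$, so their modulus is at most one. For
$f$ supported in a fixed disk, with Fourier transform $\hat f$, we deduce that
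\[
\Bigl|\int G(\bx,t)f(\bx/\rho)\,d^2\bx\Bigr|\le\frac{\rho^2}{L^2}
\sum_{{\bf k}\in(2\pi/L)\mathbb Z^2}|\hat f(\rho{\bf k})|\le C\|f\|_{C^3},
\]
uniformly in $N$. If $f_1=f$ and $f_2$ runs through an approximate identity,
then $f_{12}\to f$ in $C^3$. This proves (\ref{R3}).

\subsection{The displacement of a test vortex}
\label{sec_test}

We now add a vortex with fixed circulation $\gamma_0$, possibly zero, at an
independent uniform position $\br_0$. We redefine $\omega$, $Q$, $\bV$ and
$\bW_s$ in terms of the relative positions $\br_i-\br_0$. At every time these
are independent and uniform, so all the estimates at one time remain valid.
The vector $\bV$ is now $d\br_0/dt$. The only change is that the right-hand
sides of (\ref{sym}) and (\ref{sweep}) acquire the terms
\begin{equation}
\gamma_0\,\omega(\bK\cdot\nabla\varphi)-\bV\cdot\omega(\nabla\varphi).
\label{extra}
\end{equation}

For $\varphi=\bPhi_\ell$, equations (\ref{moments}) and (\ref{near}) show that
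the mean modulus of (\ref{extra}) is at most
\[
\frac C{\ell^2}+\|\bV\|_{4/3}\,\|\omega(\nabla\bPhi_\ell)\|_4
\le\frac{C\sigma}\ell .
\]
Hence $\|\dot\bU_\ell\|_1\le CJ/\ell$. The proof of (\ref{frozen}) then works
in the norm $\|\cdot\|_1$. Since all moments of $\bW_a$ are bounded,
(\ref{frozen}) itself holds along the trajectory.

Let $\bB_s=\bW_0-\bW_s$ be the normalized velocity due to the scales below
$L^s$. By (\ref{near}) and (\ref{frozen}),
\begin{equation}
\frac{\Delta\br}{\sigma T}=[\bW_0]_T+o(1)=\bW_a+[\bB_a]_T+o(1).
\label{displacement}
\end{equation}
All moments of $[\bW_0]_T$ are bounded. The laws are therefore tight, and
$\langle|{\bf d}|^2\rangle$ is the limit of $\|[\bW_0]_T\|_2^2$ along the
subsequence considered. Close pairs contribute only $O(T)$ to the mean
displacement, so they are not the cause of the ballistic motion.

By approximation, it suffices to prove (\ref{R4}) when $\nabla\Psi$ is bounded
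and Lipschitz. Jensen's inequality and stationarity give
\[
\langle\Psi([\bW_0]_T)\rangle\le\langle\Psi(\bW_0)\rangle
\longrightarrow\langle\Psi(\bZ)\rangle .
\]
For the lower bound we use the almost conserved quantity $\bW_a$, in the spirit
of Mazur (1969) \cite{mazur}. By convexity,
\[
\Psi(\bW_a+[\bB_a]_T)\ge\Psi(\bW_a)+\nabla\Psi(\bW_a)\cdot[\bB_a]_T .
\]
By (\ref{frozen}), uniformly for $t\le T$,
\begin{equation}
\langle\nabla\Psi(\bW_a(0))\cdot\bB_a(t)\rangle
=\langle\nabla\Psi(\bW_a(t))\cdot\bB_a(t)\rangle+o(1)=o(1),
\label{cross}
\end{equation}
because $\bB_a$ is centered and asymptotically independent of $\bW_a$ at equal
times. This proves (\ref{R4}). Equation (\ref{cross}) also holds for
$\Psi(\bu)=|\bu|^2$, and gives
\begin{equation}
\|[\bW_0]_T\|_2^2=1-a+\|[\bB_a]_T\|_2^2+o(1).
\label{pythagoras}
\end{equation}
The lower bound in (\ref{R5}) follows.

\subsection{The loss of memory along the trajectory}

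The test vortex is swept together with its neighbors, so the argument of
section \ref{sec_average} does not apply to $[\bB_a]_T$. We can still show that
a definite fraction of $\bB_a$ averages out. The case $a=0$ is trivial, so we
fix $0<b<a$ and return to the shells of section \ref{sec_shells}.

For $\varphi=\chi_mh$, the first term of (\ref{extra}) has a bounded norm. By
(\ref{near}), the second equals $-\sigma^2\{\bW_0\cdot\Delta_m(h'\et)+o(1)\}$.
Equation (\ref{shell}) is thus replaced by
\begin{equation}
\frac1{\sigma^2}\frac{d}{dt}\omega(\chi_mh)
=-\bB_{s_m}\cdot\Delta_m(h'\et)+E_m(h)+o(1).
\label{shellL}
\end{equation}
We represent the vector $\bB_s$ by the complex number $B_s$, and choose
$h=ie^{2i\theta}/2\pi$. Since
$\bB\cdot\et=\frac i2(\overline Be^{i\theta}-Be^{-i\theta})$, the sum over $m$
of the first terms on the right of (\ref{shellL}) is
\begin{equation}
\Theta=\sum_m\bigl(B_{s_m}\beta_m-\overline{B_{s_m}}\,\beta'_m\bigr),\qquad
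\beta_m=\Delta_m\Bigl(\frac{e^{i\theta}}{2\pi i}\Bigr),\quad
\beta'_m=\Delta_m\Bigl(\frac{e^{3i\theta}}{2\pi i}\Bigr).
\end{equation}
Because $\|\omega(\chi_mh)\|_2=o(T)$, equations (\ref{stat}) and (\ref{orth})
imply
\begin{equation}
\limsup_{N\to\infty}\|[\Theta]_T\|_1\le C\sqrt\delta .
\label{Theta}
\end{equation}

On the other hand, $\Theta$ is correlated with $B_b$. By (\ref{Delta}) and the
orthogonality of the angular harmonics, the $\beta_m$ and $\beta'_m$ converge
to independent circular Gaussian variables of mean square $\delta$. In this
limit, $\beta_m=B_{s_m}-B_{s_{m-1}}$ by (\ref{increment}), so that
\[
\Theta=\tfrac12B_b^2+\tfrac12\sum_m\beta_m^2
-\sum_m\overline{B_{s_m}}\,\beta'_m .
\]
The three terms have mean squares $b^2/2$, $O(\delta)$ and $b^2/2+O(\delta)$.
The last has zero conditional mean given the $\beta_m$. Let
\[
F_A(z)=\min(|z|,A)\,\overline z^{\,2}/|z|^2,\qquad F_A(0)=0 .
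\]
This function is bounded by $A$, and its expression in polar coordinates shows
that it has Lipschitz constant $2$. We obtain
\begin{equation}
\lim\|\Theta\|_2=b+O(\sqrt\delta),\qquad
\lim\langle F_A(B_b)\Theta\rangle=
\frac b2\bigl\langle|\bZ|^2\min(\sqrt b\,|\bZ|,A)\bigr\rangle+O(\sqrt\delta).
\label{Thetalim}
\end{equation}

By stationarity, $\langle F_A(B_b)\Theta\rangle$ is also the mean of the time
average of $F_A(B_b(t))\Theta(t)$. In this average, we replace $B_b(t)$ by
$[B_b]_T$, which does not depend on $t$. The mean square of the difference,
averaged over $t\in[0,T]$, is $\|B_b\|_2^2-\|[B_b]_T\|_2^2$. The
Cauchy--Schwarz inequality gives
\[
|\langle F_A(B_b)\Theta\rangle|\le A\,\|[\Theta]_T\|_1
+2\bigl(\|B_b\|_2^2-\|[B_b]_T\|_2^2\bigr)^{1/2}\|\Theta\|_2 .
\]
We let $N\to\infty$, then $\delta\to0$, and finally $A\to\infty$. Using
(\ref{Theta}), (\ref{Thetalim}) and $\langle|\bZ|^3\rangle=3\sqrt\pi/4$, we
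find
\[
\frac{3\sqrt\pi}{8}\,b^{3/2}\le
2b\Bigl(b-\limsup_{N\to\infty}\|[B_b]_T\|_2^2\Bigr)^{1/2},
\]
that is,
\begin{equation}
\limsup_{N\to\infty}\|[B_b]_T\|_2^2\le\Bigl(1-\frac{9\pi}{256}\Bigr)b .
\end{equation}
Since $\|B_a-B_b\|_2^2\to a-b$, we may let $b$ increase to $a$. Substitution in
(\ref{pythagoras}) completes the proof of (\ref{R5}).

\section{Conclusion}

We have derived the duration of the velocity fluctuations of a random vortex
gas from the equations of motion. Each logarithmic interval of distances
carries the same share of the variance. At a fixed point, and to logarithmic
accuracy, the share at distance $\ell$ is forgotten after a time
$\ell/(\gamma\sqrt n)$ and not before. The time $T_{typ}$ of Chavanis \& Sire
corresponds to the nearest vortices, whose share is only of order $1/\ln N$.
The distant vortices produce the logarithmic correlation (\ref{R2}), the
spectrum (\ref{spectrum}) and the growing diffusion coefficient (\ref{Drun}).

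Several questions remain open. We expect that $[\bB_a]_T$ tends to zero along
the trajectory of a test vortex, so that ${\bf d}$ has the law of
$\sqrt{1-a}\,\bZ$, but we have proved only (\ref{R4}) and (\ref{R5}). We have
not removed the exceptional times in (\ref{R2}). Our formula for $D(t)$ stops
at $t\ll T_L$, and so does not determine the numerical constant of Taylor \&
McNamara. The small parameters of the theory are logarithmic, and the limits
should be approached slowly in practice. Finally, the proofs use the
independence of the vortices at all separations. They do not cover screened
states, or decaying turbulence with mergers.

\appendix

\section{Derivation of formulae (\ref{Hbound}) and (\ref{Sbound})}
\label{app_kernel}

By symmetry we may assume that $|\bx|\le|\by|$, so that
$w_r(\by)\le w_r(\bx)$. Let $d=|\bx-\by|$. If $d\le(r+|\by|)/2$, then
$w_r\le2w_r(\by)$ on the shortest segment joining $\bx$ to $\by$. Hence
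\[
|\nabla\varphi(\bx)-\nabla\varphi(\by)|\le C\,d\,w_r(\by)^2,\qquad
|\bK(\bx-\by)|\le C/d .
\]
If $d>(r+|\by|)/2$, then
\[
|\nabla\varphi(\bx)-\nabla\varphi(\by)|\le Cw_r(\bx),\qquad
|\bK(\bx-\by)|\le Cw_r(\by).
\]
In both cases the product gives (\ref{Hbound}).

The function $\bPhi_R$ vanishes for $|\by|\le R$, and $R\ge r$. Therefore
$|\bPhi_R|\le Cw_r$, and the first bound in (\ref{Sbound}) follows from
(\ref{Hbound}). It shows that the region $|\bx|,|\by|\le2R$ contributes at most
$C\ln(2R/r)$ to the $L^2$ norm. For $|\by|>2R$, we have
\[
S_\varphi(\bx,\by)=\tfrac12\nabla\varphi(\bx)\cdot
\bigl(\bK(\bx-\by)-\bK(-\by)\bigr).
\]
This vanishes unless $|\bx|\le R/2$. In that case, by (\ref{kernel}), it is at
most $Cw_r(\bx)|\bx|/|\by|^2\le C/|\by|^2$. Its squared integral is at most
$CR^2\int_{|\by|>2R}|\by|^{-4}d^2\by\le C$. The region $|\bx|>2R$ is symmetric,
and the second bound in (\ref{Sbound}) follows.

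\section{Derivation of formula (\ref{approx})}
\label{app_approx}

We work in the Hilbert space of functions of $(\bu,\theta)$ with measure
$e^{-|\bu|^2}d^2\bu\,d\theta$, which contains $h_0$. It suffices to show that
the functions
\[
(\bu\cdot\et)\,c(\bu)\,e^{iq\theta},\qquad q\in\mathbb Z\setminus\{0\},
\]
with $c$ smooth and compactly supported, span a dense subspace. Let $v$ be
orthogonal to all of them. Since $c$ is arbitrary, for almost every $\bu$ the
function $\theta\mapsto(\bu\cdot\et)\,v(\bu,\theta)$ has vanishing Fourier
coefficients of every order $q\ne0$. It is therefore equal to a constant
$k(\bu)$, and
\[
v(\bu,\theta)=\frac{k(\bu)}{\bu\cdot\et}.
\]
For $\bu\neq{\bf 0}$, the denominator has two simple zeros in $\theta$, so its
inverse is not square integrable. But $v(\bu,\cdot)$ is square integrable for
almost every $\bu$. Hence $k(\bu)=0$ almost everywhere and $v=0$, which proves
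the density.

\end{document}
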